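\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[centering,vscale=0.76,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}

\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\D{\mathcal{D}}\def\E{\mathcal{E}}\def\V{\mathcal{V}}\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}\def\N{\mathcal{N}}\def\X{\mathcal{X}}\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}\def\cl{\mathscr{C}}\def\m{\mathfrak{m}}\def\p{\mathfrak{p}}
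\def\Mirr{M^{\mathrm{irr}}}
\DeclareMathOperator{\grk}{grk}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{An Abel--Ruffini theorem for perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a very general local system of rank $r$ on a projective curve of genus at least two cannot be built by the six operations from local systems of smaller rank, on varieties of any dimension. The same holds on punctured curves under an explicit numerical condition. As an application, we show that Katz's algorithm is generically optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Semisimple perverse sheaves on a Whitney stratified complex manifold are the points of a good moduli space, constructed by Lampetti \cite{Lam}, which generalizes the character variety. The main reason to go beyond local systems is to have the six operations available. These operations change both the variety and the rank, so they relate moduli spaces that look very different. One would like to know how many of these spaces are needed to generate all the others. This is a form of Simpson's construction problem \cite{SimConstr}.

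\begin{example}\label{Euler}
Euler's integral formula realizes the rank two hypergeometric local system in a higher direct image of a rank one local system. Katz \cite{Katz} showed that every irreducible rigid local system on a punctured projective line, whatever its rank, comes from rank one local systems in a similar way.
\end{example}

A \emph{constituent} of a constructible complex is a simple subquotient of one of its perverse cohomology sheaves.

\begin{definition}\label{def_grk}
For $n\geq1$, let $\D_n(X)\subset D^b_c(X,\CC)$, with $X$ ranging over all complex varieties, be the smallest family of strictly full triangulated subcategories which
\begin{enumerate}
\item contains all local systems of rank at most $n$;
\item is stable under $f^*,f_*,f_!,f^!,\otimes,\mathcal{H}om$;
\item contains the constituents of its objects.
\end{enumerate}
The \emph{geometric rank} $\grk F$ of $F\in D^b_c(X,\CC)$ is the least $n$ such that $F\in\D_n(X)$.
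\end{definition}

Informally, a Fuchsian equation has geometric rank at most $n$ when it can be solved by definite integrals of products of solutions of regular systems of rank at most $n$, in any number of variables. Sheaves of geometric origin have geometric rank one.

If direct images are allowed only along finite maps, reduction to lower order is a classical problem, controlled by the differential Galois group \cite{Singer, NvdP}. That obstruction disappears here, because hypergeometric local systems have arbitrarily large monodromy groups. Counting parameters does not help either, since rank one local systems have moduli of arbitrarily large dimension. \medskip

To state the main result, let $C$ be a smooth connected projective curve of genus $g$, let $S\subset C$ be finite and put $U=C\setminus S$. Let $\cl=(\cl_s)_{s\in S}$ be semisimple conjugacy classes in $\GL_r(\CC)$, with eigenvalues $\zeta_{sj}$ of multiplicities $m=(m_{sj})$. Let $M_\cl$ be the variety of irreducible local systems on $U$ with these local monodromies. Put $m_s=\max_j m_{sj}$ and
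\[
\delta=(2g-2)r+\sum_s(r-m_s),\qquad d=(2g-2)r^2+2+\sum_s\Big(r^2-\sum_j m_{sj}^2\Big).
\]
An integer vector $b=(b_{sj})$ is \emph{balanced} if $|b|=\sum_jb_{sj}$ does not depend on $s$. Write $\zeta^b=\prod\zeta_{sj}^{b_{sj}}$. As in \cite{HLR1}, for $S\neq\emptyset$ we call $\cl$ \emph{generic} if, among the balanced vectors $0\leq b\leq m$, the relation $\zeta^b=1$ holds exactly for $b=0$ and $b=m$.

\begin{assumption}\label{numerical}
One of the following holds:
\begin{enumerate}
\item $S=\emptyset$ and $g\geq2$;
\item $\cl$ is generic, $\delta\geq0$, and either $d>2$ or $\gcd(m_{sj})=1$.
\end{enumerate}
\end{assumption}

A point of $M_\cl$ is \emph{very general} if it lies on no proper closed subvariety defined over the algebraic closure of $\QQ(\zeta_{sj})$.

\begin{theorem}[Theorem \ref{main}]\label{main_intro}
Under Assumption \ref{numerical}, every very general point of $M_\cl$ has geometric rank $r$.
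\end{theorem}

\begin{example}
Take three points on $\mathbb{P}^1$ and generic classes with simple eigenvalues. Then $\delta=r-3$. For $r=2$ we are in Example \ref{Euler}. For every $r\geq3$, the very general local system of this type cannot be reached from smaller ranks.
\end{example}

In particular, on any variety of positive dimension all the inclusions $\D_n(X)\subset\D_{n+1}(X)$ are strict (Corollary \ref{strict}). So no bound on the rank suffices to generate all perverse sheaves. \medskip

The obstruction is the Hodge level of the tangent space to the moduli. Suppose that $E$ is built from local systems $V_j$ of rank at most $n$. Scaling the Higgs fields to zero degenerates all of them to variations of Hodge structure, and preserves the relation between them. At the limit, the deformations of the $V_j$ have Hodge types $(p,q)$ with $p\leq n(p+q)$. The traces of $E$, which are the coordinates on its good moduli space, are \emph{integral} over the deformation ring of the $V_j$. Hence the same inequality constrains the directions in which $E$ can move. On the other hand, under Assumption \ref{numerical} one finds a direction of type $(p,1-p)$ with $p\geq r$.

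The use of Hodge levels to exclude a construction is modelled on Deligne's criterion for a variety not to be dominated by a product of curves \cite[\S7]{DelK3}. Our main inputs are Mochizuki's theory of twistor $\mathscr{D}$-modules \cite{MocTame, MocMTM} and two theorems from the preprint of Bakker--Brunebarbe--Tsimerman \cite{BBT}. They are recalled where they are used. We treat only the regular singular setting: irregular connections are not among the building blocks.

\subsection{Katz's algorithm}
Let $g=0$. A middle convolution, combined with rank one twists, changes the rank from $r$ to $r+\delta$. Katz's algorithm repeats this step until the rank is $1$ or $\delta\geq0$. Its use for non-rigid local systems is due to Kostov, and Crawley-Boevey interpreted it as reduction to a Weyl chamber, see \cite{CB, SimKatz}. Theorem \ref{main_intro} shows that, once it stops, no other operation can go further.

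Call $\cl$ \emph{very generic} if the balanced vectors with $\zeta^b=1$ are exactly the integer multiples of $m$.

\begin{theorem}[Theorem \ref{Katz_optimal}]
Let $g=0$ and let $\cl$ be very generic with $M_\cl\neq\emptyset$. Assume that $d\neq2$ or $\gcd(m_{sj})=1$. Then the geometric rank of a very general point of $M_\cl$ equals the rank at which Katz's algorithm stops.
\end{theorem}

We do not determine the geometric rank when $d=2$ and the multiplicities have a common factor.

\subsection{Explicit examples}
The method also applies to individual local systems. Let $g\geq2$ and $r\geq 2$. Hitchin \cite{HitTeich} parametrizes a component of the space of $\mathrm{SL}_r(\RR)$-local systems on $C$ by $q=(q_2,\dots,q_r)$, where $q_p\in H^0(C,K_C^p)$. Write $E_q$ for the corresponding complex local system.

\begin{theorem}[Theorem \ref{Hitchin}]
There are real polynomial maps $Q_2,\dots,Q_r$, with $Q_2=0$ and $Q_3=0$, such that
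\[
q_p\neq Q_p(q_2,\dots,q_{p-1})\quad\Longrightarrow\quad\grk E_q\geq p.
\]
\end{theorem}

Thus the holonomy of \emph{every} hyperbolic structure on the surface underlying $C$ has geometric rank two, except possibly for the one that uniformizes $C$. For $r=3$, the geometric rank is $3$ if and only if $q_3\neq0$. For any $r$, it is $r$ on a dense open subset of the component, which contains local systems defined over number fields.

\subsection{Linear overview}
In Section \ref{sec_presentations} we reduce an arbitrary sequence of operations to a single direct image, and we express the result through Betti numbers. In Section \ref{sec_Hodge} we show that conditions on Betti numbers are compatible with nonabelian Hodge theory. In Section \ref{sec_qu} we make the local monodromies quasi-unipotent. In Section \ref{sec_bounds} we prove the inequality on Hodge types and deduce the theorems above. Appendix \ref{sec_cyclic} constructs the variations of Hodge structure needed on punctured curves.

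\subsection{Notation}
We keep $C,g,S,U,\cl$ as above, and use the following conventions.
\begin{itemize}
\item Varieties are reduced, separated and of finite type over $\CC$. Functors on sheaves are derived.
\item $R(Y,n)=\Hom(\pi_1Y,\GL_n)$, the character variety is $M(Y,n)$, and its open subscheme of irreducible local systems is $\Mirr(Y,n)$.
\item $b_a(Y,W)=\dim H^a(Y,W)$.
\item A \emph{boundary loop} of a smooth quasi-projective variety is a small loop around a boundary component of a normal crossing compactification.
\item For a local system $E$ on $U$, we let $IH^1(\End E)\subset H^1(U,\End E)$ be the space of classes that vanish on all boundary loops.
\end{itemize}

\section{Presentations of local systems}\label{sec_presentations}

In this section we describe the local systems on $U$ of geometric rank at most $n$.

\subsection{A normal form}

\begin{recollection}\label{decomposition}
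The direct image of a semisimple perverse sheaf under a proper map is a direct sum of shifts of simple perverse sheaves. This is \cite{MocTame} for projective maps, and the general case follows by Chow's lemma. We also use Chevalley's theorem that tensor products of semisimple local systems are semisimple.
\end{recollection}

Fix $n$. Call a simple perverse sheaf \emph{elementary} if, on a smooth dense open subset of its support, it is a shifted summand of a tensor product of irreducible local systems of rank at most $n$. Verdier duality preserves this property.

\begin{lemma}\label{boundary}
Let $j\colon Y\to\overline Y$ be the complement of a simple normal crossing divisor in a smooth connected variety of dimension $e$. Let $L$ be an irreducible summand of $V_1\otimes\dots\otimes V_k$, where the $V_a$ are irreducible of rank at most $n$ on $Y$. Then all constituents of $j_!L[e]$ and $j_*L[e]$ are elementary.
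\end{lemma}

\begin{proof}
By duality we may consider $j_!$. A constituent other than $j_{!*}L[e]$ is the middle extension of an irreducible local system $L'$ on a boundary stratum. Near the generic point of the stratum, write the divisor as $x_1\cdots x_l=0$. The composite of the unipotent vanishing cycle functors along $x_1,\dots,x_l$ is exact, and is the identity on sheaves supported on the stratum. It sends $j_!L[e]$ to a shifted summand of the iterated nearby cycles $\Psi L$. Hence $L'$ is a subquotient of $\Psi L$. On local systems, $\Psi$ is an exact tensor functor that preserves ranks. So $L'$ is a subquotient of $\bigotimes\Psi V_a$, and hence a summand of a tensor product of irreducible subquotients of the $\Psi V_a$.
\end{proof}

\begin{definition}
A \emph{datum of size $n$} consists of
\begin{itemize}
\item a smooth connected quasi-projective variety $Y$;
\item a smooth, topologically locally trivial map $f\colon Y\to U^\circ$ onto a dense affine open subset of $U$;
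\item integers $i\geq0$ and $1\leq n_1,\dots,n_k\leq n$.
\end{itemize}
Let $V=(V_1,\dots,V_k)$ be local systems of ranks $n_j$ on $Y$, and let $E$ be a local system on $U$, all over the same field. We say that $V$ \emph{produces} $E$ if
\[
\Hom\big(E|_{U^\circ},R^if_*(V_1\otimes\dots\otimes V_k)\big)\neq0.
\]
\end{definition}

\begin{proposition}\label{normal_form}
An irreducible local system $E$ on $U$ has $\grk E\leq n$ if and only if, for some datum of size $n$, it is produced by a tuple of irreducible local systems.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. For the converse we compare two thick subcategories of $D^b_c(X,\CC)$. Let $\T(X)$ consist of the complexes each of whose constituents is a constituent of some $h_*P$, with $h$ proper and $P$ elementary. Let $\T'(X)$ be generated by the $h_!(V_1\otimes\dots\otimes V_k)$, with $h\colon Y\to X$ arbitrary and the $V_a$ local systems of rank at most $n$.

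To prove $\T'\subset\T$, stratify $Y$ and filter the $V_a$. We are reduced to $h_!L$, with $Y$ smooth, affine and connected, and $L$ as in Lemma \ref{boundary}. Factor $h=\overline h\circ j$ with $\overline h$ proper and $j$ as in that lemma. Then $j_!L[e]$ is an iterated extension of elementary sheaves, so $h_!L\in\T$.

To prove $\T\subset\T'$, it suffices by Recollection \ref{decomposition} to show that an elementary $P$ lies in $\T'$. We use induction on the dimension $e$ of its support. By resolution of singularities and Recollection \ref{decomposition}, $P$ is a summand of a proper direct image of some $j_{!*}L[e]$ as in Lemma \ref{boundary}, with $Y$ affine. The sheaf $j_!L[e]$ lies in $\T'$. So does the kernel of $j_!L[e]\to j_{!*}L[e]$, by the lemma and induction. Hence $P\in\T'$.

The family $\T=\T'$ is stable under constituents and duality by its first description. By its second description, base change and the K\"unneth formula, it is stable under $f_!,f^*,\otimes$. Therefore $\D_n\subset\T$.

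Now let $\grk E\leq n$. Choose a proper $h$ and an elementary $P$ such that $E[1]$ is a constituent of $h_*P$, with the dimension $e$ of the support of $P$ minimal. As above, we may take $P=j_{!*}L[e]$ with $Y$ affine. By Recollection \ref{decomposition}, $E[1]$ is a subobject of some ${}^pH^a(h_*P)$. By Lemma \ref{boundary} and minimality, it is not a constituent of $h_*(j_*L[e]/P)$. So it embeds in ${}^pH^a(f_*L[e])$, where $f=h\circ j$. Finally, $f$ is smooth and topologically locally trivial over a dense affine open subset of $U$ \cite{Ver}. Over that subset, perverse cohomology sheaves are shifts of the ordinary ones.
\end{proof}

\subsection{The incidence locus}
Fix a datum and a point $c\in U^\circ$, and put $Y_c=f^{-1}(c)$.

\begin{lemma}\label{Betti_condition}
Let $W=f^*E^\vee\otimes V_1\otimes\dots\otimes V_k$. Whether $V$ produces $E$ depends only on the numbers $b_a(Y,W)$ and $b_a(Y_c,W)$.
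\end{lemma}

\begin{proof}
Put $h_a=b_0(U^\circ,R^af_*W)$. The condition is $h_i\neq0$. Since $U^\circ$ is an affine curve, the Leray spectral sequence gives
\[
b_a(Y,W)=h_a+h_{a-1}-\chi(U^\circ)\,b_{a-1}(Y_c,W).
\]
This determines the $h_a$ recursively.
\end{proof}

\begin{construction}\label{incidence}
Put $\X=\prod_j\Mirr(Y,n_j)\times\Mirr(U,r)$, with last projection $\pi$. Let $\Sigma\subset\X$ be the locus where $V$ produces $E$. Betti numbers are semicontinuous on the representation schemes, which are defined over $\QQ$. Hence $\Sigma$ and $\pi(\Sigma)$ are constructible and defined over $\QQ$. By Proposition \ref{normal_form}, the locus $\{\grk\leq n\}$ in $\Mirr(U,r)$ is the union of the sets $\pi(\Sigma)$ over all data of size $n$.
\end{construction}

\section{Hodge theory of the incidence locus}\label{sec_Hodge}

In this section we show that the relation ``$V$ produces $E$'' is compatible with the mixed structures on deformation rings, and with the scaling of Higgs fields.

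\subsection{Deformation rings}

\begin{recollection}\label{mixed}
We follow \cite[\S4]{BBT}. A \emph{mixed structure} is either a complex mixed Hodge structure or a mixed twistor structure \cite{SimTwistor}. A \emph{variation} is an admissible graded-polarizable variation of mixed structures, tame and purely imaginary in the twistor case. Variations form an abelian tensor category stable under pullback. Every semisimple local system underlies a pure twistor variation of weight $0$ \cite{MocTame}.

In either case mixed structures form a neutral Tannakian category, and morphisms are strict for the weight filtration $W_\bullet$. Let $G$ be the group of complex points of its Tannaka group. It is an extension of a torus by a pro-unipotent group, so it has no proper subgroup of finite index. In the Hodge case, Deligne's splitting is a bigrading that is functorial and compatible with tensor products.

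Let $Y$ be smooth and quasi-projective. We use three facts.
\begin{enumerate}
\item (\cite{Saito, MocMTM}) The cohomology of a variation carries a mixed structure. This structure is functorial, and compatible with pullbacks and with tensoring by constant mixed structures. If the variation is pure of weight $0$, then $H^1$ has weights $\geq1$, and is pure of weight $1$ if $Y$ is projective. In the Hodge case, $F^\bullet$ is induced from the logarithmic de Rham complex.
\item (Limit mixed structures, \cite{MocTame} and \cite[Chapter 9]{MocMTM}) The generalized eigenspaces of a boundary loop on a variation carry mixed structures, functorially and compatibly with tensoring by constant structures. The logarithm of the unipotent part of the monodromy is a morphism to the Tate twist by $-1$.
\item (\cite[Theorem 1.8]{BBT}) Let $L$ underlie a variation, and let $\LL$ be its miniversal deformation, over the complete local ring $(A_L,\m)$. Then the $A_L/\m^l$ are compatibly algebras in mixed structures, and the $\LL/\m^l$ are variations on which these algebras act by morphisms. Moreover $\m/\m^2\simeq H^1(Y,\End L)^\vee$ as mixed structures.
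\end{enumerate}
If $L$ is irreducible, then $A_L$ is the completed local ring of the character variety.
\end{recollection}

\begin{construction}\label{formal}
Fix a datum. Let $V_1,\dots,V_k,E$ underlie pure variations of weight $0$, with $E$ irreducible. Put
\[
A_V=A_{V_1}\widehat\otimes\cdots\widehat\otimes A_{V_k},\qquad A=A_V\widehat\otimes A_E.
\]
The group $G$ acts on these algebras. Let $\V_j$ and $\E$ be the miniversal families. Let $\widehat\Sigma\subset\Spec A$ be the set of primes over whose residue field $(\V_j)$ produces $\E$.
\end{construction}

The next lemma is a set-theoretic variant of a result of Lef\`evre on jump ideals \cite{Lef}.

\begin{lemma}\label{formal_invariance}
The set $\widehat\Sigma$ is $G$-stable. Each of its elements contains a $G$-stable prime that belongs to $\widehat\Sigma$.
\end{lemma}

\begin{proof}
Let $\W$ be the $A$-local system $f^*\E^\vee\otimes\bigotimes\V_j$, let $Y'$ be $Y$ or $Y_c$, and let $\p$ be a $G$-stable prime. The cohomology of $\W$ is computed by a finite complex of finite free modules, so
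\[
H^a(Y',\W/\p)=\varprojlim_l H^a\big(Y',\W/(\p+\m^l)\big).
\]
Each $\W/(\p+\m^l)$ is a variation. By Recollection \ref{mixed}-(1), $G$ acts semilinearly on these finite $A/\p$-modules. The locus in $\Spec A/\p$ where all of them are free is therefore a dense $G$-stable open subset. The Betti numbers of the fibres of $\W$ are constant on it.

The irreducible components of its complement are $G$-stable, because $G$ has no proper subgroup of finite index. The same is true of the components of $\Spec A$. By noetherian induction, $\Spec A$ is a finite union of irreducible $G$-stable locally closed subsets on which the Betti numbers are constant. We conclude by Lemma \ref{Betti_condition}.
\end{proof}

Let $\LL$ be one of the $\V_j$ or $\E$, and let $\gamma$ be a boundary loop. By Hensel's lemma, the fibre of $\LL$ splits into free $\gamma$-stable summands $\LL_\alpha$, indexed by the eigenvalues $\alpha$ of $\gamma$ at the closed point. Put $N_\alpha=\log(\alpha^{-1}\gamma)\in\End(\LL_\alpha)$. The coefficients of the characteristic polynomial of $\gamma$ generate the same closed subalgebra of $A$ as the elements $\tr N_\alpha^l$, for $l\geq1$.

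\begin{lemma}\label{eigenvalues}
The locus $\{N_\alpha=0\}$ is $G$-stable. The element $\tr N^l_\alpha$ is zero or spans a substructure of $A$ that is pure of weight $-2l$.
\end{lemma}

\begin{proof}
By Recollection \ref{mixed}-(2), $G$ acts semilinearly on $\LL_\alpha$. Conjugation by $G$ multiplies $N_\alpha$ by the character of the Tate object of weight $-2$. Both claims follow.
\end{proof}

\subsection{Scaling the Higgs field}

\begin{recollection}\label{scaling}
Let $Y$ be smooth and quasi-projective. A semisimple local system $L$ corresponds to a filtered Higgs bundle \cite{SimNoncompact, MocKH}. Multiplying the Higgs field by $t\in\RR_{>0}$ defines a semisimple local system $L^t$. This action commutes with pullbacks, tensor products and duals, and preserves unipotence of the local monodromy. Its fixed points are the local systems underlying polarizable complex variations of Hodge structure, which we call \emph{Hodge points}. See \cite[\S2.1]{Bak}.

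If $Y$ is a curve, the correspondence is a homeomorphism between the unipotent locus of $M(Y,n)$ and the moduli space of semistable logarithmic Higgs bundles of degree $0$ with nilpotent residues \cite[Theorem 1.12]{BBT}. In the latter space every orbit converges to a fixed point as $t\to0$, by properness of the Hitchin map \cite[\S3.5]{Bak}.
\end{recollection}

\begin{lemma}\label{flow}
Let $L$ be semisimple with unipotent local monodromy on $Y$.
\begin{enumerate}
\item As $t\to0$, $L^t$ converges in the character variety to a Hodge point with unipotent local monodromy.
\item The numbers $b_a(Y,L^t)$ do not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $Y$ connected. For (1), choose a smooth curve in $Y$ whose fundamental group surjects onto $\pi_1Y$. Restriction is an equivariant closed immersion of character varieties, so Recollection \ref{scaling} applies. Unipotence is a closed condition.

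For (2), let $(\overline Y,D)$ be a projective normal crossing compactification. The harmonic bundle of $L$ is nilpotent with trivial parabolic structure. It extends to a family $\mathcal H$ of logarithmic $\lambda$-connections on $\overline Y$, for $\lambda\in\CC$. The fibre $\mathcal H_1$ is Deligne's extension of $L$, and $\mathcal H_0$ is the logarithmic Higgs bundle.

Let $\mathscr R$ be the algebra generated by $\OO$ and $\lambda T_{\overline Y}$, and let $V_0\mathscr R$ be the subalgebra generated by $\OO$ and $\lambda T_{\overline Y}(-\log D)$. Then
\[
\mathcal M=\mathscr R\otimes_{V_0\mathscr R}\mathcal H(D)
\]
underlies a mixed twistor $\mathscr D$-module, the $*$-extension of the harmonic bundle \cite[Chapters 5 and 10]{MocMTM}. Its direct images to a point are mixed twistor structures \cite[Chapter 7]{MocMTM}. So $\mathcal M$ is flat over the $\lambda$-line, and its de Rham cohomology is locally free over it. By base change, the fibres $\mathcal M_1$ and $\mathcal M_0$ have cohomology of the same dimensions.

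The fibre $\mathcal M_1=\mathcal H_1(*D)$ computes $H^*(Y,L)$. At $\lambda=0$ we get the Koszul complex of
\[
\mathcal M_0=\Sym T_{\overline Y}\otimes_{\Sym T_{\overline Y}(-\log D)}\mathcal H_0(D).
\]
Passing from $L$ to $L^t$ twists this module by the dilation of $T_{\overline Y}$ by $t$. That multiplies the Koszul differential by $t$, and gives an isomorphic complex.
\end{proof}

\begin{recollection}\label{Kuranishi}
Assume that the classes $\cl_s$ have finite order, allowing $S=\emptyset$. Then $M_\cl$ is smooth, with tangent space $IH^1(\End E)$ at $E$. It is real analytically isomorphic to the moduli space of stable strongly parabolic Higgs bundles of parabolic degree $0$ with the corresponding weights. The group $\CC^*$ acts holomorphically on the latter space \cite{HitSelf, SimNoncompact, Konno}.

At a Hodge point $E^0\in M_\cl$, both tangent spaces are identified with the space of harmonic $1$-forms with values in $\End E^0$. This is the Hodge structure of weight one
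\[
IH^1(\End E^0)=\bigoplus_pT_p,\qquad T_p=H^{p,1-p},
\]
of \cite{Zuc}. On the Higgs side, $t$ acts on $T_p$ by $t^p$. The flat connection is $\partial_h+\bar\partial+\theta+\theta^*$. So the differential of the correspondence sends a variation $\eta=a+\varphi$ of $(\bar\partial,\theta)$ to $\eta+\eta^\dagger$, where $\eta^\dagger=\varphi^*-a^*$. The map $\dagger$ is antilinear and exchanges $T_p$ and $T_{1-p}$.
\end{recollection}

The \emph{cell} of $E^0$ is the set of $E\in M_\cl$ with $\lim_{t\to0}E^t=E^0$. Linearizing the action at $E^0$ gives an equivariant parametrization $v\mapsto E_v$ of the cell by $v=(v_p)\in\bigoplus_{p\geq1}T_p$. It is holomorphic on the Higgs side, where its differential at $0$ is the inclusion.

\begin{lemma}\label{cell_dense}
The cell of $E^0$ is Zariski dense in the component of $M_\cl$ containing $E^0$.
\end{lemma}

\begin{proof}
Near $E^0$ the cell is a real analytic submanifold of $M_\cl$ with tangent space $\{\eta+\eta^\dagger:\eta\in\bigoplus_{p\geq1}T_p\}$. Since $\dagger$ is antilinear, this space spans $IH^1(\End E^0)$ over $\CC$. A holomorphic function vanishing on such a submanifold vanishes near $E^0$.
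\end{proof}

\section{Reduction to quasi-unipotent monodromy}\label{sec_qu}

Definition \ref{def_grk} allows arbitrary local monodromy, whereas Lemma \ref{flow} does not. In this section we move the eigenvalues to roots of unity. We fix a datum and keep the notation of Construction \ref{incidence}.

\subsection{Density of torsion eigenvalues}
We treat two situations at once. Each consists of a subset $\N\subset\Mirr(U,r)$ and a morphism $\epsilon$ from $\X$ to a product of symmetric powers of $\mathbb G_m$.
\begin{itemize}
\item[(a)] $\N$ is the locus where the local monodromies have order dividing a given integer. The map $\epsilon$ records the characteristic polynomials of the $V_j$ on the boundary loops of a fixed compactification of $Y$.
\item[(b)] $\N$ is the union of the $M_\cl$ for $\cl$ generic with given multiplicities. The map $\epsilon$ records the characteristic polynomials of $E$ on the boundary loops of $U$.
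\end{itemize}
Put $\Sigma'=\Sigma\cap\pi^{-1}(\N)$. A value of $\epsilon$ is \emph{torsion} if all the eigenvalues are roots of unity.

\begin{construction}\label{strata}
Take the largest open subset of the reduced closure of $\Sigma'$ that is smooth, is contained in $\Sigma'$, and on which $d\pi$ and $d\epsilon$ have locally constant rank. It is dense. Partition it according to the local dimension and these two ranks. Remove it from $\Sigma'$ and repeat. We call the finitely many pieces so obtained the \emph{strata}.

Let $z\in\Sigma'$ and $A=\widehat\OO_{\X,z}$. The morphism $\Spec A\to\X$ is regular. So pulling back along it is compatible with closures of constructible sets, smooth loci, dimensions of components and continuous differentials. Hence the preimages of the strata are determined by the following \emph{formal data}:
\begin{itemize}
\item the set $\widehat\Sigma$;
\item the preimage of $\N$, which is the locus where the operators $N_\alpha$ of $\E$ are zero in case (a), and scalar in case (b);
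\item the subalgebra $A_E$, and the closed subalgebra generated by the $\tr N_\alpha^l$ for the loops recorded by $\epsilon$.
\end{itemize}
\end{construction}

The following lemma adapts an argument of Esnault--Kerz \cite{EK}.

\begin{lemma}\label{torsion}
For every stratum $Z$, the torsion points are Zariski dense in $\overline{\epsilon(Z)}$.
\end{lemma}

\begin{proof}
Pick a tuple of representations above one point of each component of $Z$. Their entries generate a finitely generated ring. So there are a prime $\ell$ and an isomorphism $\CC\simeq\overline\QQ_\ell$ for which all of them are defined over $\overline\ZZ_\ell$. Let $Z^{\mathrm{int}}\subset Z$ be the set of points represented by a tuple over $\overline\ZZ_\ell$ congruent to one of the chosen ones. These tuples form an $\ell$-adic open subset meeting every component of the preimage of $Z$, so $Z^{\mathrm{int}}$ is Zariski dense in $Z$. There is an integer $u$ prime to $\ell$ such that the eigenvalues of boundary loops at all points of $Z^{\mathrm{int}}$ reduce to $u$-th roots of unity.

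Let $k_0$ be a finitely generated field over which $U$, the datum, $c$ and all boundary components are defined. Let $\sigma\in\mathrm{Gal}(\overline k_0/k_0)$. A point $z\in Z^{\mathrm{int}}$ consists of lisse $\ell$-adic sheaves. So do its deformations over Artinian $\overline\QQ_\ell$-algebras, since they have bounded monodromy. Transport by $\sigma$ therefore defines a point $\sigma z\in\X$ and an isomorphism $\widehat\OO_{\X,z}\simeq\widehat\OO_{\X,\sigma z}$.

Transport preserves the cohomology modules on $Y$ and $Y_c$, so by Lemma \ref{Betti_condition} it preserves $\widehat\Sigma$. It raises local monodromies to the power $\kappa(\sigma)\in\widehat\ZZ^\times$, where $\kappa$ is the cyclotomic character. Thus $\sigma z\in\Sigma'$, and each $N_\alpha$ is multiplied by an $\ell$-adic unit. The formal data at $z$ and $\sigma z$ match, whence $\sigma z\in Z$.

The image of $\kappa$ is open. Choose $\sigma$ and an integer $a>1$ such that $\kappa(\sigma)=a$ in $(\ZZ/u)^\times\times\ZZ_\ell^\times$. For $z\in Z^{\mathrm{int}}$, the eigenvalues at $\sigma z$ are then the $a$-th powers of those at $z$.

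Let $B$ be the preimage of $\overline{\epsilon(Z)}$ in the torus of ordered eigenvalues. We have shown that the power map $[a]$ sends $B$ into itself. Since $d\epsilon$ has constant rank on $Z$, the set $B$ has pure dimension. So $[a]$ sends components onto components, and each component is preperiodic. An irreducible subvariety of a torus that is preperiodic under $[a]$ is a torsion translate of a subtorus \cite[Lemme 10]{Hin}.
\end{proof}

\subsection{Moving the eigenvalues}

\begin{proposition}\label{qu_blocks}
Let $E\in\pi(\Sigma)$ have finite local monodromy. Then $E$ is produced by irreducible local systems with quasi-unipotent local monodromy.
\end{proposition}

\begin{proof}
We use situation (a). Let $Z$ be a stratum that meets $\pi^{-1}(E)$, let $z\in Z\cap\pi^{-1}(E)$, and put $T=T_zZ$. Apply Construction \ref{formal} at $z$ with twistor structures. By Lemmas \ref{formal_invariance} and \ref{eigenvalues}, $G$ preserves the formal data, and hence the ideal of $Z$. Therefore $T$ is a mixed twistor substructure of
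\[
\bigoplus_jH^1(Y,\End V_j)\oplus H^1(U,\End E).
\]
The differential $d\pi$ is the last projection.

The local monodromies of the second factor are locally constant up to conjugacy along $Z$, so $d\pi(T)\subset IH^1(\End E)$. Choose a branched cover $\widetilde C\to C$ over which $E$ extends. Classes in $IH^1(\End E)$ pull back to classes that extend to $\widetilde C$. Pullback is injective, so strictness and Recollection \ref{mixed}-(1) give $IH^1(\End E)\subset W_1$. By strictness of $d\pi$ we obtain
\[
T=W_1T+\ker(d\pi|_T).
\]
By Lemma \ref{eigenvalues}, the differential of $\tr N_\alpha^l$ is a morphism from $T$ to a pure object of weight $2l$. Hence $d\epsilon(W_1T)=0$.

It follows that $\epsilon$ has the same rank on the smooth variety $Z\cap\pi^{-1}(E)$ as on $Z$. So $\epsilon(Z\cap\pi^{-1}(E))$ contains a dense open subset of a component of $\overline{\epsilon(Z)}$. By Lemma \ref{torsion} it contains a torsion point.
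\end{proof}

\begin{recollection}\label{connected}
If $\cl$ is generic, then $M_\cl$ is empty or smooth and connected of dimension $d$ \cite{HLR1, HLR2}. The same holds if $S=\emptyset$ and $g\geq2$ \cite[\S11]{SimModuli}.
\end{recollection}

\begin{proposition}\label{finite_order}
Let $\cl$ be generic, and suppose that $\pi(\Sigma)$ contains a nonempty Zariski open subset of $M_\cl$. Then the same holds for some generic $\cl'$ of finite order with the same multiplicities.
\end{proposition}

\begin{proof}
We use situation (b), in which $\epsilon$ factors through $\pi$. On a stratum $Z$, the restriction of $\pi$ to any nonempty fibre of $\epsilon$ has constant rank $\rk d\pi-\rk d\epsilon$. By hypothesis this number equals $d$ for some $Z$. By Lemma \ref{torsion}, the constructible set $\epsilon(Z)$ contains a torsion point $\cl'$. Then $\pi(Z)\cap M_{\cl'}$ has dimension $d$, and we conclude by Recollection \ref{connected}.
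\end{proof}

\section{Lower bounds for the geometric rank}\label{sec_bounds}

In this section we prove the theorems of the introduction.

\subsection{The inequality on Hodge types}
In this paragraph $\cl$ has finite order and $E^0\in M_\cl$ is a Hodge point. We use mixed Hodge structures, and say that an element of a deformation ring has \emph{degree} $(p,q)$ if it has type $(-p,-q)$ in Deligne's splitting.

Let $V^0=(V^0_j)$ be a tuple of Hodge points with unipotent local monodromy, for a datum of size $n$. Each irreducible summand of $V_j^0$ underlies a polarizable variation of Hodge structure. Its Hodge indices have no gaps, since a gap would give a flat subbundle by Griffiths transversality. After shifting the indices on each summand, we may thus give $V^0_j$ a variation of weight $0$ with Hodge indices in $[0,n-1]$. Apply Construction \ref{formal} to $(V^0,E^0)$, and write $A_V$ and $A_E$ for the two factors of $A$.

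\begin{proposition}\label{slope}
Let $x\in A_E$ have degree $(p,1-p)$ with $p>n$. Then $x$ belongs to every prime in $\widehat\Sigma$.
\end{proposition}

\begin{proof}
We have $F^n\End V_j^0=0$. So the step $F^{n+1}$ of its logarithmic de Rham complex vanishes in degrees $0$ and $1$, and $F^{n+1}H^1(Y,\End V^0_j)=0$. The weights of this $H^1$ are at least $1$. Thus $A_V$ is topologically generated by elements of degrees $(a,b)$ with $a\leq n$ and $a+b\geq1$. Every degree occurring in $A_V$ therefore satisfies
\begin{equation}\label{cone}
a\leq n(a+b).
\end{equation}

By Lemma \ref{formal_invariance}, it suffices to treat a $G$-stable prime $\p\in\widehat\Sigma$. Let $B=A/\p$, let $K$ be its fraction field, and let $B_V\subset B$ be the image of $A_V$. We claim that $B$ is finite over $B_V$.

The group $\pi_1(U^\circ,c)$ acts on the finite $B_V$-module
\[
H=H^i\Big(Y_c,\big(\textstyle\bigotimes_j\V_j\big)\otimes_{A_V}B_V\Big).
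\]
Since $K$ is flat over $B_V$ and $\p\in\widehat\Sigma$, there is a nonzero equivariant map $\E_c\otimes K\to H\otimes_{B_V}K$. Its source is irreducible, because $E^0$ is, so the map is injective. Every $\gamma\in\pi_1(U^\circ,c)$ acts on $H$ as a root of a monic polynomial over $B_V$. Hence its trace on $\E_c\otimes B$ is integral over $B_V$. The group $\pi_1U^\circ$ surjects onto $\pi_1U$, and finitely many traces generate the coordinate ring of $M(U,r)$. Adjoining them to $B_V$ gives a finite, hence complete local, subalgebra of $B$ whose cotangent space surjects onto that of $B$. This subalgebra is $B$, which proves the claim.

So there is a relation $x^e+a_1x^{e-1}+\dots+a_e\in\p$ with $a_l\in A_V$. As $\p$ is $G$-stable, we may take the component of degree $e\,(p,1-p)$. This replaces $a_l$ by its component of degree $l\,(p,1-p)$, which is zero by \eqref{cone}. Thus $x^e\in\p$, and $x\in\p$.
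\end{proof}

The element $x$ depends neither on the datum nor on $V^0$. It yields the following equations, valid for all constructions at once.

\begin{theorem}\label{cell_equations}
For $p\geq2$ there is a real polynomial map $P_p\colon T_1\oplus\dots\oplus T_{p-1}\to T_p$, homogeneous of degree $p$ when $T_a$ is given weight $a$, with the following property. For every point $E_v$ of the cell of $E^0$,
\[
\grk E_v<p\quad\Longrightarrow\quad v_p=P_p(v_1,\dots,v_{p-1}).
\]
\end{theorem}

\begin{proof}
Let $x\in A_E$ have degree $(p,1-p)$, and let $E=E_v$ have geometric rank $n<p$. We first show that $x$ vanishes on the Taylor series at $t=0$ of the real analytic arc $t\mapsto E^t$.

\emph{Step 1: degeneration.} By Propositions \ref{normal_form} and \ref{qu_blocks}, $E$ is produced by a tuple $V$ with quasi-unipotent local monodromy, for a datum of size $n$. Replace $Y$ by the finite \'etale cover given by a neat subgroup of finite index in the monodromy group of $f^*E\oplus\bigoplus V_j$. Then $f^*E$ and the $V_j$ are semisimple with unipotent local monodromy. The tuple $V$ still produces $E$, because the old direct image is a summand of the new one. By Lemmas \ref{Betti_condition} and \ref{flow}-(2), $V^t$ produces $E^t$ for all $t>0$. By Lemma \ref{flow}-(1), $V^t$ converges to a tuple $V^0$ of Hodge points.

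Let $R=\prod R(Y,n_j)\times R(U,r)$. Let $Z\subset R$ be the reduced closure of the constructible set where the first $k$ entries produce the last one. The Kempf--Ness set of $R$ consists of semisimple points, and maps properly onto the product of the character varieties \cite{Nee}. So there are $t_l\to0$ and representatives $\rho_l\in Z$ of $(V^{t_l},E^{t_l})$ that converge to a representative $\rho$ of $(V^0,E^0)$.

\emph{Step 2: vanishing on $Z$.} Versality gives a map $A\to\widehat\OO_{Z,\rho}$ that induces the tautological families. On $A_E$ it is the pullback along $Z\to M(U,r)$. The minimal primes of the reduced ring $\widehat\OO_{Z,\rho}$ lie over generic points of $Z$, so their preimages in $A$ belong to $\widehat\Sigma$. By Proposition \ref{slope}, $x$ maps to zero in $\widehat\OO_{Z,\rho}$.

\emph{Step 3: vanishing on the arc.} Resolve the singularities of $Z$ and pass to a subsequence. We get a smooth connected variety $Z'$, a morphism $\phi\colon Z'\to M(U,r)$, and points $z_l\to z$ with $\phi(z_l)=E^{t_l}$. Let $\OO$ be the analytic local ring of $M(U,r)$ at $E^0$, and put
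\[
J=\ker\big(\OO\to\OO^{\mathrm{an}}_{Z',z}\big),\qquad\widehat J=\ker\big(A_E\to\widehat\OO_{Z',z}\big).
\]
By Step 2 we have $x\in\widehat J$.

Let $e$ be the generic rank of $d\phi$. The Zariski closure of $\phi(Z')$ has dimension $e$, so $\dim\OO/J\leq e$. There are $e$ elements of $A_E/\widehat J$ with independent differentials, so $\dim A_E/\widehat J\geq e$. The completion of an analytic local domain is a domain. Hence $JA_E$ is a prime contained in $\widehat J$, and the two are equal by dimension. An element of $J$ vanishes at $E^{t_l}$ for large $l$, and therefore vanishes identically on the arc. Since $x\in JA_E$, it vanishes on the Taylor series of the arc.

\emph{Step 4: the equations.} Choose elements of $A_E$ of degree $(p,1-p)$ whose differentials restrict to a basis of $T_p^\vee$, and view them as one formal function $\mathbf x$ with values in $T_p$. Expand $\mathbf x(E_v)$ as a series in $v$ and $\bar v$. Its part of weighted degree $p$ is the coefficient of $t^p$ in $\mathbf x(E_v^t)$. The differential $d\mathbf x$ vanishes on $T_{1-p}$. By Recollection \ref{Kuranishi}, the term involving $v_p$ is thus $d\mathbf x(v_p+v_p^\dagger)=v_p$. The other terms involve only $v_1,\dots,v_{p-1}$, and we define $-P_p$ to be their sum.
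\end{proof}

\begin{corollary}\label{not_dense}
Suppose that $M_\cl$ is connected and that $T_p\neq0$ for some $p>n$. Then for no datum of size $n$ does $\pi(\Sigma)$ contain a nonempty Zariski open subset of $M_\cl$.
\end{corollary}

\begin{proof}
By Lemma \ref{cell_dense}, such a subset would meet the cell in a nonempty open set. By Theorem \ref{cell_equations} this set would lie in the locus $v_p=P_p(v_1,\dots,v_{p-1})$, which has empty interior.
\end{proof}

Theorem \ref{cell_equations} also gives a bound on varieties of any dimension.

\begin{corollary}
Let $X$ be smooth, connected and projective. Let $E$ be a semisimple local system on $X$ whose limit $E^0=\lim_{t\to0}E^t$ is irreducible and different from $E$. If for all $\gamma\in\pi_1X$
\[
\tr(\gamma\,|\,E^t)=\tr(\gamma\,|\,E^0)+O(t^\nu),
\]
then $\grk E\geq\nu$.
\end{corollary}

\begin{proof}
Restrict to a smooth projective curve whose fundamental group surjects onto $\pi_1X$. This preserves the hypotheses and does not increase the geometric rank. Write $E=E_v$, and let $p$ be least with $v_p\neq0$. Traces embed the character variety, so $p\geq\nu$. If $p\geq2$, then $P_p(0)=0\neq v_p$, and so $\grk E\geq p$.
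\end{proof}

\subsection{Hitchin components}
Let $S=\emptyset$, $g\geq2$ and $r\geq2$. We use the parametrization $q\mapsto E_q$ of \cite{HitTeich}. On the Higgs side it is a holomorphic section of the Hitchin map, and it is equivariant when $q_p$ is given weight $p$. The local systems $E_{(q_2,0,\dots,0)}$ are the $(r-1)$-st symmetric powers of the holonomies of hyperbolic structures. For $q=0$ the structure is the one that uniformizes $C$, and we get an irreducible Hodge point $E^0$.

\begin{theorem}\label{Hitchin}
For $2\leq p\leq r$ there is a real polynomial map $Q_p$, weighted homogeneous of degree $p$, such that $\grk E_q\geq p$ whenever $q_p\neq Q_p(q_2,\dots,q_{p-1})$. In particular $Q_2=0$ and $Q_3=0$.
\end{theorem}

\begin{proof}
The section lies in the cell of $E^0$. By equivariance, its coordinates are $v_1=0$ and, for $2\leq p\leq r$,
\[
v_p=\iota_p(q_p)+(\text{a polynomial of weighted degree $p$ in }q_2,\dots,q_{p-1}),
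\]
with $\iota_p\colon H^0(C,K_C^p)\to T_p$ linear. A section is an immersion, so $\iota_p$ is injective. Substitute in Theorem \ref{cell_equations} and apply a left inverse of $\iota_p$. For $p\leq3$ there are no monomials of weighted degree $p$ in the lower differentials.
\end{proof}

This gives the examples of the introduction. For the last of them, note that points with algebraic coordinates are dense in the Hitchin component, which is a semialgebraic set defined over $\QQ$.

\subsection{Very general local systems}

\begin{theorem}\label{main}
Under Assumption \ref{numerical}, every very general point of $M_\cl$ has geometric rank $r$.
\end{theorem}

\begin{proof}
We may assume $r\geq2$. Suppose that a very general $E$ has $\grk E<r$. Then $E\in\pi(\Sigma)$ for a datum of size $r-1$. This set is constructible and defined over $\QQ$, so it contains a nonempty Zariski open subset of $M_\cl$.

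By Proposition \ref{finite_order} we may assume that $\cl$ has finite order. The variety $M_\cl$ is connected by Recollection \ref{connected}. It contains a Hodge point with $T_p\neq0$ for some $p\geq r$. If $S=\emptyset$, this follows from the injectivity of $\iota_r$ in the proof of Theorem \ref{Hitchin}. Otherwise it is Proposition \ref{cyclic}. This contradicts Corollary \ref{not_dense}.
\end{proof}

\begin{corollary}\label{strict}
A variety $X$ of positive dimension carries simple perverse sheaves of every geometric rank $r\geq1$.
\end{corollary}

\begin{proof}
Let $r\geq2$. Choose a smooth locally closed curve $U\subset X$ with at least four punctures, and generic classes with simple eigenvalues. Then Assumption \ref{numerical} holds. We may take the classes of finite order, so that $M_\cl\neq\emptyset$ by Proposition \ref{cyclic}. Take the middle extension to $X$ of a very general point. Middle extension does not change the geometric rank.
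\end{proof}

\begin{recollection}[{\cite{Katz, SimKatz}}]\label{MC}
Let $g=0$, let $r\geq2$, and let $\cl$ be generic with $M_\cl\neq\emptyset$. At each $s$, give the index $0$ to an eigenvalue of maximal multiplicity. Let $\mathbf e$ be the balanced vector with $\mathbf e_{s0}=1$ and all other entries zero. The formula
\[
w(b)=b+\Big((|S|-2)\,|b|-\sum_sb_{s0}\Big)\mathbf e
\]
defines an involution of the lattice of balanced vectors.

Katz's transformation is a middle convolution composed with rank one twists. It gives an isomorphism $M_\cl\simeq M_{\cl'}$ defined over the algebraic closure of $\QQ(\zeta_{sj})$, whose inverse is of the same kind. The classes $\cl'$ are semisimple, with multiplicities $m'=w(m)$ and eigenvalues satisfying $(\zeta')^{w(b)}=\zeta^b$. Eigenvalues of multiplicity zero are discarded. The non-resonance conditions required for this have the form $\zeta^b\neq1$ with $b\geq0$ and $|b|=1$, so they follow from genericity.
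\end{recollection}

\begin{theorem}\label{Katz_optimal}
Let $g=0$ and let $\cl$ be very generic with $M_\cl\neq\emptyset$. Assume that $d\neq2$ or $\gcd(m_{sj})=1$. Then the geometric rank of a very general point of $M_\cl$ equals the rank at which Katz's algorithm stops.
\end{theorem}

\begin{proof}
By Recollection \ref{MC}, a step of the algorithm preserves the geometric rank and sends very general points to very general points. It also preserves $d$, the greatest common divisor of the multiplicities, and the property of being very generic. So we may assume that the algorithm has stopped. If $r=1$ there is nothing to prove. Otherwise $\delta\geq0$. Since $\sum_jm_{sj}^2\leq rm_s$, we have $d\geq r\delta+2\geq2$. Hence Assumption \ref{numerical} holds and Theorem \ref{main} applies.
\end{proof}

\appendix

\section{Cyclic Higgs bundles}\label{sec_cyclic}

In this appendix we construct the Hodge point used in Theorem \ref{main}. The construction is a variant of Simpson's cyclotomic harmonic bundles \cite{SimKatz}, adapted to any genus and to the case $d=2$.

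\subsection{A Hodge point of maximal level}

\begin{proposition}\label{cyclic}
Let $r\geq2$, and let $\cl$ have finite order and satisfy Assumption \ref{numerical}-(2). Then $M_\cl$ contains a Hodge point with $T_p\neq0$ for some $p\geq r$.
\end{proposition}

\begin{proof}
\emph{Step 1: the weights.} The class $\cl_s$ corresponds to $r$ parabolic weights in $[0,1)$, counted with multiplicity. Distribute them into $m_s$ blocks so that no block contains a repeated weight. A weight of multiplicity $m_s$ then occurs in every block. Sort each block increasingly, and place the blocks consecutively around $\ZZ/r$. This defines $a_s\colon\ZZ/r\to[0,1)$, with $a_s(k+1)>a_s(k)$ exactly when $k$ is not the end of a block.

Let $D_k$ be the sum of the points $s$ at which $a_s(k+1)>a_s(k)$. Then $\sum_kD_k=\sum_s(r-m_s)s$.

\emph{Step 2: the line bundles.} The class $rK_C+\sum_kD_k$ has degree $\delta$. It is effective: for $g=0$ because $\delta\geq0$, and for $g\geq1$ because $K_C$ is. Write a divisor in this class as $B_1+\dots+B_r$ with $B_k\geq0$. Choose a line bundle $L_1$ and put
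\[
L_{k+1}=L_k\otimes K_C^{-1}(B_k-D_k).
\]
Then $L_{r+1}\simeq L_1$, and we have nonzero maps $\theta_k\colon L_k\to L_{k+1}\otimes K_C(D_k)$ for $k\in\ZZ/r$. Give $L_k$ the weight $a_s(k)$ at $s$. The residues of the $\theta_k$ strictly increase the weights, so these maps are strongly parabolic.

\emph{Step 3: the degree.} We need $\bigoplus L_k$ to have parabolic degree $0$. The sum of all the weights is an integer, because $\zeta^m=1$. With $e_k=\deg B_k-\deg D_k-2g+2$, we have
\[
\sum_{k=1}^r\deg L_k=r\deg L_1+\sum_{k=1}^r(r-k)e_k.
\]
So it suffices to make $\sum ke_k$ take any prescribed value modulo $r$. Each of the following moves can be repeated indefinitely, and changes this residue by the same amount $\pm1$ each time.
\begin{itemize}
\item If $\delta>0$, move a point from some $B_k$ to $B_{k+1}$.
\item If some weight at $s$ has multiplicity less than $m_s$, it lies in a block but not in the next one. Move it to the next one. One end of a block shifts back by one position and the others stay fixed.
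\item If $m_s=1$, rotate $a_s$ by one position.
\end{itemize}

One of these moves is available. Indeed, suppose that the first two are not. Then $\delta=0$, the numbers $\nu_s=r/m_s$ are integers, and $d=r\delta+2=2$. So the $m_s$ are coprime by assumption. The equation $2g-2+\sum(1-1/\nu_s)=0$ shows that the list of those $\nu_s>1$ is empty or one of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. In each case the smallest $m_s$ divides the others, so it equals $1$.

\emph{Step 4: stability.} Since $\cl$ is generic, no nonempty proper subfamily of the $L_k$ has total parabolic degree $0$. Renumber cyclically so as to start just after the minimum of the partial sums of the parabolic degrees. Then $L_1\oplus\dots\oplus L_k$ has positive parabolic degree for $1\leq k<r$.

Put $\theta=\theta_1+\dots+\theta_{r-1}$. Generically this is a single nilpotent Jordan block. So its nonzero proper invariant subbundles are the $L_{k+1}\oplus\dots\oplus L_r$, and these have negative parabolic degree. Thus $(\bigoplus L_k,\theta)$ is stable. It is fixed by $\CC^*$, and defines a Hodge point $E^0\in M_\cl$.

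\emph{Step 5: the tangent weight.} A diagonal automorphism conjugates $t(\theta+\theta_r)$ to $\theta+t^r\theta_r$. Stability is open and invariant under scaling, so $(\bigoplus L_k,\theta+\theta_r)$ is stable. It defines a point $E_v$ of the cell of $E^0$, fixed by the $r$-th roots of unity. Its Higgs field is not nilpotent, so $v\neq0$. Hence $v_p\neq0$ for some positive multiple $p$ of $r$.
\end{proof}

\begin{thebibliography}{NvdP10}

\bibitem[Bak26]{Bak} B.~Bakker. Non-abelian Hodge theory for non-proper varieties and the linear Shafarevich conjecture. Preprint, arXiv:2603.23467, 2026.

\bibitem[BBT24]{BBT} B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman. The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms. Preprint, arXiv:2408.16441, 2024.

\bibitem[CB04]{CB} W.~Crawley-Boevey. Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity. \emph{Publ. Math. IH\'ES}, 100:171--207, 2004.

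\bibitem[Del72]{DelK3} P.~Deligne. La conjecture de Weil pour les surfaces K3. \emph{Invent. Math.}, 15:206--226, 1972.

\bibitem[EK23]{EK} H.~Esnault and M.~Kerz. Local systems with quasi-unipotent monodromy at infinity are dense. \emph{Israel J. Math.}, 257:251--262, 2023.

\bibitem[Hin88]{Hin} M.~Hindry. Autour d'une conjecture de Serge Lang. \emph{Invent. Math.}, 94:575--603, 1988.

\bibitem[Hit87]{HitSelf} N.~Hitchin. The self-duality equations on a Riemann surface. \emph{Proc. London Math. Soc.}, 55:59--126, 1987.

\bibitem[Hit92]{HitTeich} N.~Hitchin. Lie groups and Teichm\"uller space. \emph{Topology}, 31:449--473, 1992.

\bibitem[HLR11]{HLR1} T.~Hausel, E.~Letellier, and F.~Rodriguez-Villegas. Arithmetic harmonic analysis on character and quiver varieties. \emph{Duke Math. J.}, 160:323--400, 2011.

\bibitem[HLR13]{HLR2} T.~Hausel, E.~Letellier, and F.~Rodriguez-Villegas. Arithmetic harmonic analysis on character and quiver varieties II. \emph{Adv. Math.}, 234:85--128, 2013.

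\bibitem[Kat96]{Katz} N.~Katz. \emph{Rigid local systems}, volume 139 of \emph{Ann. Math. Stud.} Princeton University Press, 1996.

\bibitem[Kon93]{Konno} H.~Konno. Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface. \emph{J. Math. Soc. Japan}, 45:253--276, 1993.

\bibitem[Lam25]{Lam} E.~Lampetti. Good moduli for moduli of objects. arXiv preprint, 2025.

\bibitem[Lef21]{Lef} L.-C.~Lef\`evre. Mixed Hodge structures on cohomology jump ideals. Preprint, arXiv:2106.12339, 2021.

\bibitem[Moc07]{MocTame} T.~Mochizuki. Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules, I and II. \emph{Mem. Amer. Math. Soc.}, 185, 2007.

\bibitem[Moc09]{MocKH} T.~Mochizuki. Kobayashi--Hitchin correspondence for tame harmonic bundles II. \emph{Geom. Topol.}, 13:359--455, 2009.

\bibitem[Moc15]{MocMTM} T.~Mochizuki. \emph{Mixed twistor $D$-modules}, volume 2125 of \emph{Lecture Notes in Math.} Springer, 2015.

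\bibitem[Nee85]{Nee} A.~Neeman. The topology of quotient varieties. \emph{Ann. of Math.}, 122:419--459, 1985.

\bibitem[NvdP10]{NvdP} K.~A.~Nguyen and M.~van der Put. Solving linear differential equations. \emph{Pure Appl. Math. Q.}, 6:173--208, 2010.

\bibitem[Sai90]{Saito} M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem[Sim90]{SimNoncompact} C.~Simpson. Harmonic bundles on noncompact curves. \emph{J. Amer. Math. Soc.}, 3:713--770, 1990.

\bibitem[Sim94]{SimModuli} C.~Simpson. Moduli of representations of the fundamental group of a smooth projective variety II. \emph{Publ. Math. IH\'ES}, 80:5--79, 1994.

\bibitem[Sim97]{SimTwistor} C.~Simpson. Mixed twistor structures. Preprint, arXiv:alg-geom/9705006, 1997.

\bibitem[Sim04]{SimConstr} C.~Simpson. The construction problem in K\"ahler geometry. In \emph{Different faces of geometry}, pages 365--402. Kluwer/Plenum, 2004.

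\bibitem[Sim09]{SimKatz} C.~Simpson. Katz's middle convolution algorithm. \emph{Pure Appl. Math. Q.}, 5:781--852, 2009.

\bibitem[Sin85]{Singer} M.~Singer. Solving homogeneous linear differential equations in terms of second order linear differential equations. \emph{Amer. J. Math.}, 107:663--696, 1985.

\bibitem[Ver76]{Ver} J.-L.~Verdier. Stratifications de Whitney et th\'eor\`eme de Bertini--Sard. \emph{Invent. Math.}, 36:295--312, 1976.

\bibitem[Zuc79]{Zuc} S.~Zucker. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric. \emph{Ann. of Math.}, 109:415--476, 1979.

\end{thebibliography}

\end{document}
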